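\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\dt}{\,\mathrm{d}t}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{A Short Proof of Cut Sparsification\\ for Submodular Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A submodular hypergraph charges for cutting each hyperedge according to a nonnegative submodular function. Kenneth and Krauthgamer proved that the cuts of such a hypergraph on $n$ vertices can be preserved up to a factor $1\pm\epsilon$ by reweighting $O(\epsilon^{-2}n^3)$ of its hyperedges. Their proof approximates each of these functions by its own minimum cuts between all pairs of vertices.

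We give a simpler proof that needs no such approximation. For each vertex $v$ and price $t$, take a set that avoids $v$ and maximizes its size minus $t$ times its cut value. Every proper subset with cut value below $1/t$ is an intersection of these sets, and integrating over $t$ gives the sampling probabilities. With one more page, the same sets yield the recent $O(\epsilon^{-2}n^2\log n)$ bound of Bao, Cai, Chen, He and Zhang.
\end{abstract}

\section{Introduction}

Sparsification lets an algorithm work on a few reweighted edges of its input while seeing almost the same cut values. It was introduced for graphs by Bencz\'ur and Karger~\cite{BK96}, and has since been carried over to hypergraphs~\cite{KK15,CKN20}, directed hypergraphs~\cite{OST23} and sums of norms~\cite{JLLS23}. This paper concerns a model that contains all these types of graph and hypergraph cuts.

A \emph{submodular hypergraph} $H$ consists of a set $V$ of $n$ vertices, a finite collection $E$ of hyperedges, and a \emph{splitting function} $g_e:2^e\to\R_+$ for each $e\in E$. These functions satisfy $g_e(\emptyset)=0$ and
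\[
  \forall A,B\subseteq e,\qquad g_e(A\cup B)+g_e(A\cap B)\le g_e(A)+g_e(B).
\]
They need not be symmetric or monotone. The cut $S\subseteq V$ has value $\cut_H(S):=\sum_{e\in E}g_e(S\cap e)$. Throughout, $0<\epsilon<1$.

\begin{definition}[Sparsifier]
A \emph{reweighted sub-hypergraph} $H'$ of $H$ keeps some of the hyperedges and multiplies each kept $g_e$ by a weight $s_e>0$. Its \emph{size} is the number of hyperedges kept. It is a \emph{$(1+\epsilon)$-sparsifier} if $|\cut_{H'}(S)-\cut_H(S)|\le\epsilon\cdot\cut_H(S)$ for all $S\subseteq V$.
\end{definition}

The usual way to build a sparsifier is to sample each hyperedge in proportion to an upper bound on its \emph{importance}, the largest fraction of any cut value that it contributes. The difficulty is that different hyperedges attain their importance on different cuts, and there are $2^n$ cuts.

\begin{question}\label{q:family}
Is there one small family of cuts that controls the importance of all the hyperedges at once?
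\end{question}

\subsection{Sparsification: The Cubic Bound}

A positive answer to Question~\ref{q:family} leads to a short proof of the main theorem of Kenneth and Krauthgamer. The proof is in Section~\ref{sec:cubic}, and the only outside result it uses is a Chernoff bound.

\begin{theorem}[{\cite[Theorem 1.4]{KK24}}]\label{thm:cubic}
If $H$ is a submodular hypergraph on $n$ vertices, then some reweighted sub-hypergraph of size $O(\epsilon^{-2}n^3)$ is a $(1+\epsilon)$-sparsifier of $H$.
\end{theorem}

As in~\cite{KK24}, the construction takes randomized polynomial time, and the size drops to $O(\epsilon^{-2}n^2)$ for monotone splitting functions.

\paragraph{Related Work.}
Rafiey and Yoshida~\cite{RY22} applied importance sampling to sums of submodular functions, obtaining a size bound that can be exponential in $n$. Theorem~\ref{thm:cubic} was the first polynomial bound for the general case. Size $\tO(\epsilon^{-2}n)$ suffices for symmetric~\cite{JLLS23} and for monotone~\cite{KPS24} splitting functions, whereas directed cuts can require $\Omega(n^2)$ hyperedges (see~\cite{OST23}). Bao, Cai, Chen, He and Zhang~\cite{BCCHZ26} recently proved the bound $O(\epsilon^{-2}n^2\log n)$. Their result implies Theorem~\ref{thm:cubic}, but it requires more machinery. To our knowledge, the simplest earlier proof of Theorem~\ref{thm:cubic} is the original one.

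\paragraph{Techniques.}
The proof in~\cite{KK24} has two parts: the importances sum to $O(n^2)$, and sampling then succeeds by a union bound. The second part is standard and we keep it. Our contribution is to the first.

There, the original proof minimizes each splitting function separately, once for every ordered pair of vertices. It bounds $g_e$ from below by a maximum of these minima, and from above by their sum, after writing the cut as a union of intersections of minimizers. The score of $e$ is a sum of ratios, one for each pair, and a further score handles the cut $V$.

Our proof has no per-hyperedge minimization, no vertex pairs and no two-sided estimate. It uses sets $W_v(t)$ that are common to all hyperedges, namely maximizers of $|W|-t\cdot\cut_H(W)$ subject to $v\notin W$. Two observations replace the steps above.
\begin{itemize}
\item The set $W_v(t)$ contains every set that avoids $v$ and has cut value below $1/t$, since gaining even one vertex pays for adding such a set. Hence such a set $S$ is simply $\bigcap_{v\notin S}W_v(t)$.
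\item The cut values of $W_v(t)$ integrate over $t$ to less than $n$. They are the rate at which the maximum decreases, and the maximum starts at $n-1$ and stays nonnegative.
\end{itemize}

Maximizers of this kind are classical in the theory of principal partitions~\cite{Fuj80,Fuj05}, and related strength decompositions were used for sparsification in~\cite{BK96,Qua24}. The closest earlier use is in~\cite{BCCHZ26}, which also builds decompositions indexed by a terminal vertex. Those are built from auxiliary minimum-cut functions, defined for each hyperedge, whereas ours come directly from $\cut_H$.

\subsection{Sparsification: The Near-Quadratic Bound}

With the scores of~\cite{KK24}, $\Omega(n^3)$ samples can be necessary~\cite{BCCHZ26}. Our scores, once added to their mirror image under complementation, give a nearly optimal bound. This is shown in Section~\ref{sec:quadratic}, which is not needed for Theorem~\ref{thm:cubic}.

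\begin{theorem}[\cite{BCCHZ26}]\label{thm:quadratic}
The size bound in Theorem~\ref{thm:cubic} can be replaced by $O(\epsilon^{-2}n^2\log n)$.
\end{theorem}

\paragraph{Techniques.}
We use the \emph{positive chaining} scheme of~\cite{BCCHZ26}, which reveals a cut gradually and tracks the cheapest way to complete the revealed part. The new ingredient is the choice of vertices to reveal. When $t$ is large, the intersection of the sets $W_v(t)$ may lose some vertices of $S$, and we reveal the lost ones. One application of submodularity shows that they are few. This replaces the Gibbs distributions, Lov\'asz extensions and nested minimizations of~\cite{BCCHZ26}.

\subsection{Concluding Remarks}

Both theorems are known, and only their proofs are claimed to be new. Kenneth and Krauthgamer conjectured that size $O(\epsilon^{-2}n^2)$ always suffices~\cite[Conjecture 1.14]{KK24}. Our argument does not remove the last logarithmic factor.

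\section{Cubic-Size Sparsifiers for Submodular Hypergraphs}\label{sec:cubic}

Here we prove Theorem~\ref{thm:cubic}. Write $F:=\cut_H$, and abbreviate $g_e(S\cap e)$ to $g_e(S)$. Any nonnegative submodular function $g$ on $V$, such as $F$ or $g_e$, satisfies
\begin{equation}\label{eq:subadd}
  g(A\cup B)\le g(A)+g(B)
  \qquad\text{and}\qquad
  g(A\cap B)\le g(A)+g(B).
\end{equation}
Add to $H$ an isolated vertex $z$. This increases $n$ by one and makes every original cut a proper subset of $V$, so it is enough to preserve the cuts $S\subsetneq V$.

\begin{lemma}\label{lem:scores}
There are numbers $\rho_e\ge0$ with $\sum_{e\in E}\rho_e\le n^2$ such that $g_e(S)\le\rho_eF(S)$ for all $e\in E$ and $S\subsetneq V$.
\end{lemma}

We first derive the theorem and then prove the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
Discard the hyperedges with $\rho_e=0$, which contribute nothing to these cuts. If none remain, we are done. Otherwise, draw $k:=\lceil 6\epsilon^{-2}n^3\rceil$ hyperedges independently from the distribution $p_e:=\rho_e/\sum_f\rho_f\ge\rho_e/n^2$. Each draw of $e$ adds $1/(kp_e)$ to its weight $s_e$, which starts at zero. The resulting $H'$ has size at most $k$.

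Fix $S\subsetneq V$. If $F(S)=0$ then $\cut_{H'}(S)=0$. Otherwise, $\cut_{H'}(S)$ has mean $F(S)$, and by Lemma~\ref{lem:scores} it is a sum of $k$ independent terms in $[0,n^2F(S)/k]$. By the Chernoff bound (Lemma~\ref{lem:chernoff}), its error exceeds $\epsilon F(S)$ with probability at most $2\exp(-\epsilon^2k/(3n^2))\le2\exp(-2n)$. So the probability that some cut fails is at most $2^{n+1}\exp(-2n)<1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scores}]
For $v\in V$ and $t\ge0$, consider the maximum \emph{profit}
\[
  \phi_v(t):=\max_{W\subseteq V\setminus\{v\}}\bigl(|W|-tF(W)\bigr).
\]
This function of $t$ is the upper envelope of finitely many lines. Let $W_v(t)$ be a maximizer, using a single set for each linear piece, and define
\[
  \rho_e:=\sum_{v\in V}\int_0^\infty g_e(W_v(t))\dt .
\]
The function $\phi_v$ has slope $-F(W_v(t))$, starts at $n-1$, and is never negative because $W=\emptyset$ is allowed. Therefore $\int_0^\infty F(W_v(t))\dt\le n-1$, and summing over $v$ gives $\sum_e\rho_e\le n^2$.

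Now fix $S\subsetneq V$. We may assume $F(S)>0$, as otherwise $g_e(S)=0$. Let $0\le t<1/F(S)$ and $v\notin S$. Then $S\subseteq W_v(t)$. Indeed, if not, adding $S$ to $W_v(t)$ would gain at least one vertex and, by~\eqref{eq:subadd}, cost at most $tF(S)<1$, which would increase the profit. Since also $v\notin W_v(t)$, we obtain
\[
  S=\bigcap_{v\notin S}W_v(t),
  \qquad\text{and so by~\eqref{eq:subadd},}\qquad
  g_e(S)\le\sum_{v\in V}g_e(W_v(t)).
\]
Integrating over $0\le t<1/F(S)$ gives $g_e(S)/F(S)\le\rho_e$.
\end{proof}

This completes the proof of Theorem~\ref{thm:cubic}.

\subsection{Monotone Splitting Functions}

If every $g_e$ is monotone, the vertex $z$ alone suffices. Each original cut $S$ avoids $z$, so for $tF(S)<1$ we have $S\subseteq W_z(t)$ and thus $g_e(S)\le g_e(W_z(t))$. For these cuts we may therefore take $\rho_e=\int_0^\infty g_e(W_z(t))\dt$. These scores sum to at most $n$, and $\lceil6\epsilon^{-2}n^2\rceil$ draws are enough.

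\subsection{Running Time}

Given value oracles for the splitting functions, $\phi_v(t)$ and a maximizer can be found in polynomial time by minimizing the submodular function $tF(W)-|W|$~\cite{Sch00}. All the pieces of $\phi_v$ can then be found by the method of Eisner and Severance~\cite{ES76}, as follows.

Start with the lines of $\emptyset$ and $V\setminus\{v\}$. While $\phi_v$ exceeds the envelope of the known lines at one of that envelope's breakpoints, add the line of a maximizer at that point. Two sets of equal size that are optimal at positive prices have the same line, so there are at most $n$ additions. At termination the envelope equals $\phi_v$, because $\phi_v$ is convex and nonincreasing. Each $\rho_e$ is then an explicit sum of at most $n^2$ terms.

\section{Near-Quadratic Sparsifiers for Submodular Hypergraphs}\label{sec:quadratic}

Here we prove Theorem~\ref{thm:quadratic}. We keep the notation of Section~\ref{sec:cubic}, including the isolated vertex, so $n\ge2$. Since only proper subsets matter, we may reset $g_e(V):=0$ and leave the values on all other subsets of $V$ unchanged. This preserves submodularity: the inequality for $A,B$ is an identity if one of them is $V$, and otherwise $g_e(V)$ can appear only on its smaller side.

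The mirrored functions $g^*_e(S):=g_e(V\setminus S)$ are now also nonnegative, submodular and zero on $\emptyset$. Apply the construction of Lemma~\ref{lem:scores} to both families, and denote the mirrored objects by $F^*$, $W^*_v(t)$ and $\rho^*_e$. Set $\tau_e:=\rho_e+\rho^*_e$, so that $\sum_e\tau_e\le2n^2$.

Following~\cite{BCCHZ26}, for a set $D\subseteq V$ of revealed vertices define
\[
  g_e^D(S):=\min\{g_e(T):\ T\subseteq V,\ T\cap D=S\cap D\}.
\]
This quantity is nondecreasing in $D$. It equals $0$ for $D=\emptyset$ and $g_e(S)$ for $D=V$. The next lemma says that revealing a few vertices already determines it quite accurately.

\begin{lemma}\label{lem:reveal}
Let $J:=\lceil\log_2n\rceil$. For every $S\subseteq V$ with $F(S)>0$ there are sets $\emptyset=D_0\subseteq D_1\subseteq\dots\subseteq D_J=V$ such that
\begin{enumerate}
\item[(a)] $g_e(S)-g_e^{D_j}(S)\le2^{-j}\tau_eF(S)$ for all $e\in E$ and $0\le j\le J$; and
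\item[(b)] $\sum_{j=1}^J2^{-j}|D_j|\le5$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
Sample as in Section~\ref{sec:cubic}, with $\tau_e$ in place of $\rho_e$ and $k:=\lceil60\epsilon^{-2}n^2\ln(40n)\rceil$. Then $p_e\ge\tau_e/(2n^2)$.

For $D\subseteq D'\subseteq V$ and $S\subseteq V$, consider the nonnegative vector $h_e:=g_e^{D'}(S)-g_e^D(S)$. It is determined by the triple $(D,D',S\cap D')$, and at most $(4n)^r$ triples have $|D'|=r$. By Lemma~\ref{lem:chernoff}, each such triple satisfies
\begin{equation}\label{eq:increment}
  \Bigl|\sum_e(s_e-1)h_e\Bigr|
  \le\epsilon\sum_eh_e+\frac{3|D'|\ln(40n)}{\epsilon}\cdot\max_e\frac{h_e}{kp_e}
\end{equation}
except with probability $2(40n)^{-r}$. If $h=0$, and in particular if $r=0$, the inequality always holds. Hence, with probability at least $1-2\sum_{r\ge1}10^{-r}=7/9$, it holds for all triples. Assume this event.

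Cuts of value zero are preserved exactly, so let $F(S)>0$ and take the sets of Lemma~\ref{lem:reveal}. Apply~\eqref{eq:increment} to $(D,D')=(D_{j-1},D_j)$ for $j=1,\ldots,J$. These $J$ vectors sum to $(g_e(S))_{e\in E}$. By~(a), the $j$-th one satisfies $h_e\le2^{1-j}\tau_eF(S)$, and so $h_e/p_e\le2^{-j}\cdot4n^2F(S)$. Summing over $j$ and using~(b),
\[
  |\cut_{H'}(S)-F(S)|
  \le\epsilon F(S)+\frac{12n^2\ln(40n)}{\epsilon k}\,F(S)\sum_{j=1}^J2^{-j}|D_j|
  \le2\epsilon F(S).
\]
Replacing $\epsilon$ by $\epsilon/2$ proves the theorem.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:reveal}}

\begin{proof}
Since $F(S)>0$, the set $S$ is neither $\emptyset$ nor $V$. For $t>0$, define
\[
  I(t):=\bigcap_{v\notin S}W_v(t),
  \qquad
  U(t):=V\setminus\bigcap_{v\in S}W^*_v(t),
\]
and note that $I(t)\subseteq S\subseteq U(t)$. For $0<j<J$, let $t_j:=2^j/F(S)$ and
\[
  D_j:=\bigcup_{0<t\le t_j}\bigl(U(t)\setminus I(t)\bigr).
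\]

Part~(a) is Lemma~\ref{lem:scores} for $j=0$ and is trivial for $j=J$. For any other $j$, let $T$ agree with $S$ on $D_j$. For every $0<t\le t_j$ we have $S=(T\cap U(t))\cup I(t)$, so by~\eqref{eq:subadd},
\[
  g_e(S)-g_e(T)\le g_e(I(t))+g_e(U(t))
  \le\sum_{v\in V}g_e(W_v(t))+\sum_{v\in V}g^*_e(W^*_v(t)).
\]
Integrating over $0<t\le t_j$ gives $g_e(S)-g_e(T)\le\tau_e/t_j$, as required.

For part~(b), let $X\subseteq S$, $v\notin S$, $t>0$ and $W=W_v(t)$. Comparing the profits of $W$ and $W\cup X$, and then using submodularity, we get
\begin{equation}\label{eq:shrink}
  |X\setminus W|/t\le F(W\cup X)-F(W)\le F(X)-F(X\cap W).
\end{equation}
In words, intersecting with $W_v(t)$ lowers the cut value by at least $1/t$ for each vertex lost.

Put $X_j:=S\setminus D_j$. For $0<j<J$, the set $X_j$ is obtained from $X_{j-1}$ by intersecting it with finitely many sets $W_v(t)$, each having $v\notin S$ and $0<t\le t_j$. Applying~\eqref{eq:shrink} to these intersections in turn yields $|X_{j-1}\setminus X_j|/t_j\le F(X_{j-1})-F(X_j)$. The right-hand sides sum to at most $F(S)$, and therefore
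\[
  \sum_{j=1}^{J-1}2^{-j}|D_j\cap S|
  =\sum_{j=1}^{J-1}2^{-j}\sum_{i=1}^{j}|X_{i-1}\setminus X_i|
  \le2\sum_{i=1}^{J-1}2^{-i}|X_{i-1}\setminus X_i|
  \le2 .
\]
The same argument for $F^*$ and $V\setminus S$, where $F^*(V\setminus S)=F(S)$, gives $\sum_{j=1}^{J-1}2^{-j}|D_j\setminus S|\le2$. The remaining term is $2^{-J}|D_J|\le1$.
\end{proof}

\appendix
\section{Chernoff Bound}

Both theorems use the following standard estimate.

\begin{lemma}\label{lem:chernoff}
Let $X$ be a sum of independent random variables with values in $[0,b]$, where $b>0$, and let $\mu=\mathbb{E}[X]$. For $0<\epsilon<1$ and every $d>0$ with $d\ge\epsilon\mu$,
\[
  \Pr\bigl[|X-\mu|>d\bigr]\le2\exp\Bigl(-\frac{\epsilon d}{3b}\Bigr).
\]
\end{lemma}

\begin{proof}
The second moments of the summands add up to at most $b\mu$. Bernstein's inequality~\cite[Chapter 2]{BLM13} therefore bounds the probability by $2\exp\bigl(-d^2/(2b\mu+2bd/3)\bigr)$, and $2\mu+2d/3\le3d/\epsilon$.
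\end{proof}

\end{document}
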